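\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathbb F}
\newcommand{\rr}{\mathbf r}
\newcommand{\so}{\mathbf s}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Injective envelopes of simples from arbitrary cycles]{The injective envelope of simple modules over Leavitt path algebras: arbitrary cycles, and the limits of explicit constructions}
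\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a field, $E$ a directed graph, and $V^E_{p,c}$ the simple $L_K(E)$-module associated to a cycle $c$ and an irreducible polynomial $p$. Abrams, Mantese and Tonolo described the injective envelope of $V^E_{p,c}$ by formal series when $c$ is exclusive, and left the other cycles open. For every cycle, and indeed for every Chen simple module, we construct an injective module of formal series in which the envelope occurs exactly once as a direct summand, and we determine when the two coincide. Our main result shows that exclusivity is necessary for any explicit construction of the envelope: for countable $K$ and $E$, in Solovay's model of $\mathrm{ZF}+\mathrm{DC}$, the module $V^E_{p,c}$ has an essential extension satisfying Baer's criterion if and only if $c$ is exclusive. For countable $K$ and $E$ we also determine, among all simple modules, those whose envelope can be realized by formal series using only dependent choice.
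\end{abstract}

\maketitle

\section{Introduction}

The simple modules over a Leavitt path algebra $L_K(E)$ that are best understood are the \emph{Chen simple modules}. They were built by Chen \cite{Ch} from infinite paths and sinks, and the family was enlarged by Ara and Rangaswamy \cite{AR}. It contains a module $V^E_{p,c}$ for each cycle $c$ and each basic irreducible polynomial $p$; see also \cite{MT}.

The injective envelopes of these modules have been studied in a series of articles by Abrams, Mantese and Tonolo. For a maximal cycle in a finite graph the envelope is a Pr\"ufer module \cite{AMT19}. Formal series enter in \cite{AMT21}, for the Jacobson algebra. They are used in \cite{AMTI} to treat all simple left ideals, as well as two types of infinite emitters. Finally, the main theorem of \cite{AMTII} describes the envelope of $V^E_{p,c}$ as a module of formal series whenever $c$ is \emph{exclusive}, that is, shares no vertex with another cycle. That article leaves open the description of the envelope for non-exclusive cycles, and singles out a loop in the graph $R_2$ with one vertex and two loops. In the current article we settle this problem, in three results.

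First, for any graph, any field and any Chen simple module $V$, we construct an injective module $X$ of formal series in which the envelope of $V$ occurs exactly once as a direct summand. We show that $X$ is the envelope precisely when the path defining $V$ is isolated in its tail equivalence class (Theorem~\ref{thm:chen}). For a cycle this says that $c$ is exclusive. So we obtain the main theorem of \cite{AMTII}, its converse, and its extension to all Chen simple modules.

For a non-exclusive cycle one would still like to exhibit the envelope itself, whether inside $X$ or by some other construction. Our main result is that this cannot be done. To state it, we use the usual test for an explicit construction: it should work in $\mathrm{ZF}+\mathrm{DC}$, that is, with the axiom of choice weakened to dependent choice. Injectivity in the full sense is then too much to ask, even of abelian groups \cite{Bl}, so we ask only for Baer's criterion. Let $K$ and $E$ be countable. The construction for exclusive cycles passes this test. We prove (Theorem~\ref{thm:main}) that in Solovay's model of $\mathrm{ZF}+\mathrm{DC}$,
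\begin{quote}
\emph{$V^E_{p,c}$ has an essential extension satisfying Baer's criterion if and only if $c$ is exclusive.}
\end{quote}
Nothing is assumed here about the form of the extension. The proof encodes the Cayley graph of $\mathrm{SL}_3(\mathbb Z)$ in systems of linear equations over $L_K(E)$, and shows that an envelope would contradict Kazhdan's property (T).

Third, we consider all simple modules, Chen or not, again for countable $K$ and $E$. If every set of reals has the Baire property, then the only ones whose envelope is a space of formal series, over any index set, are those of Theorem~\ref{thm:chen}(3); see Theorem~\ref{thm:all}.

Several of our tools are known. Induction from isotropy groups and stalks of modules are due to Steinberg \cite{St10,St14}; for Chen modules as induced modules see \cite{NN}. The module $X$ is obtained by the standard device of coinduction. Lemma~\ref{lem:baire} is an automatic continuity argument in the style of Pettis (see \cite[Section 9]{Ke}). The averaging in Proposition~\ref{prop:T} is familiar from the study of property (T) and the Haagerup property for measured equivalence relations \cite{AS,Jo}.

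Section~\ref{sec:general} sets up the formal series, and Sections~\ref{sec:chen}, \ref{sec:cycles} and \ref{sec:all} prove the three results in turn. Two set-theoretic verifications are placed in an Appendix. We point out two limitations. We do not treat uncountable $K$ or $E$ in Sections~\ref{sec:cycles} and \ref{sec:all}. And for simple modules that do not arise from cycles, we rule out descriptions by formal series, but not descriptions of every kind.

\section{Some general results about boundary paths and formal series}\label{sec:general}

Let $K$ be any field and $E$ any graph, and write $L:=L_K(E)$. Our notation follows \cite{AAM}. In particular $u\geq w$ means that there is a path from $u$ to $w$, and $L$ is $\mathbb Z$-graded by $\deg\mu\nu^*=|\mu|-|\nu|$. Modules are left modules satisfying $LM=M$.

A polynomial $p\in K[t]$ is \emph{basic irreducible} if it is irreducible and $p(0)=-1$. Polynomials are evaluated at a closed path $c$ with $v=s(c)$ in the role of $1$. For a cycle $c$, the module $V^E_{p,c}$ is simple and isomorphic to $Lv/Lp(c)$ \cite[Sections 3 and 4]{MT}.

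Let $\partial E$ be the set of \emph{boundary paths}: the infinite paths, and the finite paths ending at a sink or an infinite emitter. Let $Z(\mu)$ be the set of boundary paths beginning with $\mu$. The sets $Z(\mu)\setminus\bigcup_{e\in F}Z(\mu e)$, with $F$ finite, form a basis of compact open sets for a Hausdorff topology on $\partial E$. The graph groupoid $\G$ is the union of the compact open bisections
\[
Z(\mu,\nu):=\{(\mu z,|\mu|-|\nu|,\nu z): z\in Z(r(\mu))\},\qquad r(\mu)=r(\nu).
\]
The arrow $(y,k,z)$ has range $\rr(y,k,z)=y$ and source $\so(y,k,z)=z$. The groupoid $\G$ is ample and Hausdorff, with unit space $\partial E$. The map $\mu\nu^*\mapsto 1_{Z(\mu,\nu)}$ identifies $L$ with the convolution algebra of locally constant, compactly supported functions $\G\to K$ \cite{CS,Ri}. Below, $U$ always denotes a compact open subset of $\partial E$, and $B$ a compact open bisection.

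Fix $\omega\in\partial E$. Its orbit $[\omega]$ is its tail equivalence class. Let $\Lambda$ be the group algebra of the isotropy group at $\omega$. There are two cases.
\begin{itemize}
\item If $\omega$ is an eventually periodic infinite path, we move within $[\omega]$ and assume $\omega=c^\infty$, where the closed path $c$ is not a proper power. Then $\Lambda=K[t,t^{-1}]$ with $t=(\omega,|c|,\omega)$. A simple $\Lambda$-module has the form $N=\Lambda/\Lambda p$ with $p$ basic irreducible. We identify it with the socle of its injective envelope $\widehat N=\Lambda[p^{-1}]/\Lambda$. We call this the \emph{periodic case}.
\item Otherwise $\Lambda=K$, and we put $N=\widehat N=K$.
\end{itemize}

Let $P$ be the vector space with basis $\G^\omega:=\rr^{-1}(\omega)$. It is a $\Lambda$-$L$-bimodule. Here $\Lambda$ acts by composition, while $\gamma\cdot 1_B=\gamma\beta$ if there is $\beta\in B$ with $\rr(\beta)=\so(\gamma)$, and $\gamma\cdot 1_B=0$ otherwise. The \emph{stalk} of an $L$-module $M$ is the $\Lambda$-module $\St(M):=P\otimes_LM$.

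\begin{lemma}\label{lem:stalk}
We have $\St(M)\cong\varinjlim_{U\ni\omega}1_UM$ naturally in $M$, where the map $1_UM\to1_{U'}M$ for $U'\subseteq U$ is multiplication by $1_{U'}$. In particular $\St$ is exact.
\end{lemma}

\begin{proof}
The maps $1_UL\to P$, $a\mapsto\omega\cdot a=\sum_{\gamma\in\G^\omega}a(\gamma)\gamma$, are compatible epimorphisms of right $L$-modules. If $\omega\cdot a=0$, then the compact set $\rr(\supp a)$ misses $\omega$, so $1_{U'}a=0$ for some $U'\ni\omega$. Thus $P\cong\varinjlim 1_UL$. Now tensor with $M$.
\end{proof}

Let $N'$ be any $\Lambda$-module. The space $\Hom_\Lambda(P,N')$ carries the action $(a\phi)(\gamma):=\phi(\gamma\cdot a)$ of $L$, which need not be unitary. For an arrow $\delta$ with source $\omega$, and $n\in N'$, let $\delta\otimes n$ be the element that sends $\gamma$ to $(\gamma\delta)n$ if $\so(\gamma)=\rr(\delta)$, and to $0$ otherwise.

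For $y\in[\omega]$ let $\delta_y=(y,k,\omega)$ be the arrow from $\omega$ to $y$, made unique in the periodic case by requiring $0\leq k<|c|$. The $\delta_y^{-1}$ form a $\Lambda$-basis of $P$. So the elements of $\Hom_\Lambda(P,N')$ are exactly the \emph{formal series}
\[
\phi=\sum_{y\in[\omega]}\delta_y\otimes n_y,\qquad n_y=\phi(\delta_y^{-1})\in N',
\]
and $L$ acts on them term by term. The \emph{support} of $\phi$ is $\{y:n_y\neq0\}$. Note that $1_U$ deletes the terms outside $U$. In the periodic case, $c(\omega\otimes n)=\omega\otimes tn$.

\begin{definition}
We put $X_\omega(N'):=L\cdot\Hom_\Lambda(P,N')$. This is the module of \emph{source finite} series, those for which the paths in the support start at finitely many vertices. We denote by $V_\omega(N')$ the submodule of series with finite support.
\end{definition}

The module $V_\omega(N')$ is the one induced from $N'$, so $V_\omega(N)$ is simple for simple $N$ \cite{St10}. The $V_\omega(N)$ are the \emph{Chen simple modules}. If $c$ is a cycle and $N=\Lambda/\Lambda p$, then $p(c)$ kills $\omega\otimes N$, and hence $V_{c^\infty}(N)\cong V^E_{p,c}$.

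\begin{definition}
The boundary path $\omega$ is \emph{exclusive} if it is an isolated point of $[\omega]$.
\end{definition}

This depends only on $[\omega]$, and it can be read off from the graph.

\begin{lemma}\label{lem:exclusive}
\begin{enumerate}
\item A finite boundary path ending at $w$ is exclusive if and only if only finitely many edges $e\in s^{-1}(w)$ satisfy $r(e)\geq w$.
\item An infinite path $e_1e_2\cdots$ is exclusive if and only if, for all large $i$, the edge $e_i$ is the only edge with source $s(e_i)$ whose range connects to a vertex of the path.
\item For a cycle $c$, the path $c^\infty$ is exclusive if and only if $c$ is exclusive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\omega=w$. Then $[\omega]$ is the set of paths ending at $w$, and a basic neighbourhood of $\omega$ is obtained from $Z(w)$ by forbidding finitely many first edges.

(2) The sets $Z(e_1\cdots e_n)$ form a neighbourhood basis at $\omega$. Such a set contains a second element of $[\omega]$ exactly when, for some $i>n$, one can leave $s(e_i)$ by an edge $e\neq e_i$ and then return to $\omega$.

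(3) Let $e$ be an edge not in $c$ that starts on $c$, and suppose $r(e)$ connects to $c$. Then $e$, followed by a shortest path from $r(e)$ to $s(e)$, is another cycle meeting $c$. Conversely, any other cycle meeting $c$ contains such an edge. Now apply (2).
\end{proof}

\section{The injective envelopes of Chen simple modules}\label{sec:chen}

\begin{theorem}\label{thm:chen}
Let $E$ be any graph and $K$ any field. Let $V=V_\omega(N)$ be any Chen simple module, and put $X:=X_\omega(\widehat N)$.
\begin{enumerate}
\item $X$ is injective.
\item $X=I\oplus X'$, where $I$ is an injective envelope of $V$ and $\Hom_L(V,X')=0$.
\item $X$ is the injective envelope of $V$ if and only if $\omega$ is exclusive.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $M=LM$, then every homomorphism $M\to\Hom_\Lambda(P,\widehat N)$ has image in $X$. So the tensor-hom adjunction gives a natural isomorphism
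\begin{equation}\label{eq:adj}
\Hom_L(M,X)\cong\Hom_\Lambda(\St(M),\widehat N).
\end{equation}
The right side is exact in $M$, by Lemma~\ref{lem:stalk} and the injectivity of $\widehat N$.

(2) By (1), $X=I\oplus X'$ with $I\supseteq V$ an injective envelope. It is enough to show that every homomorphism $V\to X$ has image in $V$. Let $\phi$ be the image of a generator $\omega\otimes n$. Then $1_U\phi=\phi$ for all $U\ni\omega$, so $\phi=\omega\otimes n'$ with $n'\in\widehat N$. In the periodic case we also have $p(c)\phi=0$. In both cases $n'\in N$, so $\phi\in V$.

(3) Suppose that $\omega$ is exclusive, and let $0\neq\phi\in X$. Pick $\gamma\in\G^\omega$ with $\phi(\gamma)\neq0$, and $B\ni\gamma$ with $\rr(B)\cap[\omega]=\{\omega\}$. Then $1_B\phi=\omega\otimes\phi(\gamma)$. In the periodic case a suitable power of $p(c)$ carries this to a nonzero element of $\omega\otimes N$. So $L\phi\cap V\neq0$, and $V$ is essential in $X$.

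Suppose now that $\omega$ is not exclusive. Fix $0\neq n\in N$, and define $\phi\in\Hom_\Lambda(P,\widehat N)$ by
\[
\phi(\omega,k,y):=\begin{cases}t^{\lfloor k/|c|\rfloor}n&\text{in the periodic case,}\\ n&\text{otherwise.}\end{cases}
\]
Then $L\phi$ is a nonzero submodule of $X$. We show that it does not contain $\omega\otimes n$, so that $L\phi\cap V=0$.

Outside the periodic case, the value $(\mu\nu^*\phi)(\omega,k,y)$ is $n$ for $y\in Z(\mu)$, and $0$ for other $y$. So for each $a\in L$ the value $(a\phi)(\omega,k,y)$ is a locally constant function of $y\in[\omega]$. As $\omega$ is not isolated, $a\phi$ cannot have support $\{\omega\}$.

In the periodic case, $(\mu\nu^*\phi)(\omega,0,y)$ is $t^{\lfloor(|\mu|-|\nu|)/|c|\rfloor}n$ for $y\in Z(\mu)$, and $0$ for other $y$. The same argument applies once we find paths $y_m\neq\omega$ with $y_m\to\omega$ and $(\omega,0,y_m)\in\G$. Since $\omega$ is not isolated, there is a closed path $d$ based at $s(c)$ with $d\omega\neq\omega$. Then $d^{|c|}\omega\neq\omega$, since otherwise $\omega=d^\infty$. We may take $y_m:=c^md^{|c|}\omega$.
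\end{proof}

\begin{remark}
Let $c$ be an exclusive cycle. A path in $[c^\infty]$ is then determined by its initial segment up to its first vertex on $c$. These segments form the set $F_E^+(c^0)$ of \cite{AMTII}. The classes of $t^jp^{-i}$, for $i\geq1$ and $0\leq j<\deg p$, form a basis of $\widehat N$. In these coordinates $X$ is the extended Pr\"ufer module of \cite{AMTII}, so Theorem~\ref{thm:chen} contains the main theorem of that article.
\end{remark}

\begin{example}
Let $c,d$ be the loops of $R_2$, and let $p=t-1$. Then $X$ consists of all series $\sum_\mu\mu(\omega\otimes n_\mu)$, where $n_\mu\in\widehat N$ and $\mu$ runs over the words in $c,d$ that do not end in $c$. The envelope of $V$ is a proper direct summand of $X$. For instance, the series whose coefficients all equal a fixed $0\neq n\in N$ is fixed by $c^*$ and $d^*$, and generates a submodule that meets $V$ trivially.
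\end{example}

\section{The simple modules associated to non-exclusive cycles}\label{sec:cycles}

The summand $I$ in Theorem~\ref{thm:chen}(2) comes from Zorn's Lemma. We now show that for a non-exclusive cycle it cannot be replaced by an explicit construction.

\emph{For the rest of the article $K$ and $E$ are countable, $\F$ is the prime field of $K$, and we work in $\mathrm{ZF}+\mathrm{DC}$.}

\begin{definition}
A \emph{Baer envelope} of a module $V$ is an essential extension $W$ of $V$ such that every homomorphism from a left ideal of $L$ to $W$ extends to $L$.
\end{definition}

Under the axiom of choice, Baer's criterion says that this is the same as an injective envelope.

\begin{remark}\label{rem:ZF}
If $\omega$ is exclusive, then $X_\omega(\widehat N)$ is a Baer envelope of $V_\omega(N)$, provably in $\mathrm{ZF}+\mathrm{DC}$. Indeed, choice entered the proof of this part of Theorem~\ref{thm:chen} only through the injectivity of $\widehat N$. By \eqref{eq:adj} we need it only for the inclusions $\St(J)\subseteq\St(L)$, with $J$ a left ideal. These $\Lambda$-modules are countable, so a map to the divisible module $\widehat N$ can be extended one generator at a time.
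\end{remark}

We use the following statements, in which $\{0,1\}^{\mathbb N}$ carries the coin-tossing measure.
\begin{enumerate}
\item[(S1)] Every subset of a Polish space has the Baire property.
\item[(S2)] Every subset of $\{0,1\}^{\mathbb N}$ is measurable.
\item[(S3)] A family of nonempty sets indexed by a perfect Polish space has a choice function on a comeager set of indices. A family indexed by $\{0,1\}^{\mathbb N}$ has a choice function on a conull set of indices.
\end{enumerate}
Write (S) for their conjunction. By Solovay's theorem \cite{So}, $\mathrm{ZF}+\mathrm{DC}+\mathrm{(S)}$ is consistent, provided that ZFC with an inaccessible cardinal is. By \emph{Solovay's model} we mean the model of this theory specified in the Appendix, where the next lemma is also proved.

\begin{lemma}\label{lem:baire}
Let $\Omega$ be a countably infinite set.
\begin{enumerate}
\item Assume \textup{(S1)}. Every additive map from $\F^\Omega$ to a countable abelian group depends on only finitely many coordinates.
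\item Assume \textup{(S)}. Every surjective $\F$-linear map $\pi:Q\to\F^\Omega$ with countable kernel has an $\F$-linear section.
\end{enumerate}
\end{lemma}

Let $\Gamma:=\mathrm{SL}_3(\mathbb Z)$. Fix a finite symmetric generating set $\Sigma$, and let $|g|$ denote word length. The group acts on functions on $\Gamma$ by $(k\eta)(g):=\eta(k^{-1}g)$, and on functions on $\Gamma\times\Sigma$ in the same way through the first variable. For $\eta\in\F^\Gamma$ define $\partial\eta\in\F^{\Gamma\times\Sigma}$ by
\[
\partial\eta(g,\sigma):=\eta(g\sigma)-\eta(g).
\]
For $\kappa,\zeta\in\F^{\Gamma\times\Sigma}$ with $\kappa$ finitely supported, put $\langle\kappa,\zeta\rangle:=\sum_i\kappa(i)\zeta(i)$.

We call $\theta\in\{0,1\}^\Gamma$ \emph{aperiodic} if for all $g\neq g'$ there is $k\in\Gamma$ with $\theta(gk)\neq\theta(g'k)$. The coin-tossing measure on $\{0,1\}^\Gamma$ is $\Gamma$-invariant. As $\Gamma$ is infinite, almost every $\theta$ is aperiodic.

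The proof of the main result has two steps. The first attaches to a Baer envelope a family of linear systems whose solutions we can control. The second shows that these solutions cannot be normalized measurably.

\subsection{The first step, in which we solve a family of linear systems in a Baer envelope}

\emph{In this subsection $c$ is a non-exclusive cycle based at $v$, and $W$ is a Baer envelope of $V:=V^E_{p,c}$.}

Write $p=tq-1$ with $q\in K[t]$. Let $\alpha\in vV$ be a generator with $p(c)\alpha=0$. Then $K[c]\alpha$ is one-dimensional over the field $K[t]/(p)$. On it, $c$ acts invertibly with inverse $c^*$.

\begin{lemma}\label{lem:key}
Let $T$ be a nonzero $K$-subspace of $vW$ with $T\subseteq\sum_\mu\mu T$, where $\mu$ runs over the closed paths at $v$ of positive length. Then $\sum_{k\geq1}(c^*)^kT$ contains a nonzero element of $K[c]\alpha$.
\end{lemma}

\begin{proof}
Iterating the hypothesis gives $T\subseteq\sum_{|\mu|\geq n}\mu T$ for every $n$. So for each path $\nu$, the space $\nu^*T$ lies in the sum of the spaces $\mu T$ over all paths $\mu$. This sum therefore equals $LT$.

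Since $V$ is simple and essential in $W$, we have $\alpha\in LT$. Write $\alpha=\sum_i\mu_iw_i$ with $w_i\in T$. As $\alpha$ and the $w_i$ lie in $vW$, we may assume that each $\mu_i$ starts and ends at $v$. Choose $n$ with $n|c|>|\mu_i|$ for all $i$. Then $(c^*)^n\mu_i=0$ unless $\mu_i$ is an initial segment of $c^n$. In that case, because $c$ is a cycle, $\mu_i=c^j$ with $0\leq j<n$. So $(c^*)^n\alpha$ is the required element.
\end{proof}

\begin{corollary}\label{cor:kernel}
We have $\{w\in vW:p(c)w=0\}=K[c]\alpha$.
\end{corollary}

\begin{proof}
Let $0\neq w\in vW$ with $p(c)w=0$. Then $T:=K[c]w$ is one-dimensional over $K[t]/(p)$, and $cT=T=c^*T$. By Lemma~\ref{lem:key}, $T$ meets $K[c]\alpha$ nontrivially, so the two are equal.
\end{proof}

By Lemma~\ref{lem:exclusive}, there is a closed path $d$ at $v$ that follows $c$ for a while and then leaves it before completing it. Thus $c^*d=d^*c=0$. The closed paths $\tau_j:=dc^jd$, $j\geq0$, satisfy
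\[
c^*\tau_j=0,\qquad \tau_j^*\tau_j=v,\qquad \tau_i^*\tau_j=0\quad(i\neq j).
\]
Choose $2|\Sigma|+1$ of them, and name them $\chi$, $a_\sigma$ and $b_\sigma$ for $\sigma\in\Sigma$.

For $\theta\in\{0,1\}^\Gamma$ and $\zeta\in\F^{\Gamma\times\Sigma}$, consider the following system in the unknown $h=(h_g)_{g\in\Gamma}\in(vW)^\Gamma$, where $f_g$ stands for $p(c)h_g$:
\begin{equation}\label{eq:system}
f_g=\theta(g)\,\chi f_g+\sum_{\sigma\in\Sigma}a_\sigma f_{g\sigma}+\sum_{\sigma\in\Sigma}b_\sigma\big(h_{g\sigma}-h_g-\zeta(g,\sigma)\alpha\big)\qquad(g\in\Gamma).
\end{equation}
Every solution satisfies
\begin{equation}\label{eq:ghost}
\begin{gathered}
c^*f_g=0,\qquad \chi^*f_g=\theta(g)f_g,\qquad a_\sigma^*f_g=f_{g\sigma},\\
b_\sigma^*f_g=h_{g\sigma}-h_g-\zeta(g,\sigma)\alpha.
\end{gathered}
\end{equation}
In particular a solution $h$ determines $\zeta$.

\begin{lemma}\label{lem:exist}
The system \eqref{eq:system} has a solution for all $\theta$ and $\zeta$.
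\end{lemma}

\begin{proof}
Let $M$ be the direct sum of copies of $Lv$ indexed by $\Gamma$, with generators $\epsilon_g=v\epsilon_g$. Put
\[
m_g:=p(c)\epsilon_g-\theta(g)\chi p(c)\epsilon_g-\sum_\sigma a_\sigma p(c)\epsilon_{g\sigma}-\sum_\sigma b_\sigma(\epsilon_{g\sigma}-\epsilon_g).
\]
Since $p(0)=-1$, the element $m_g$ is $-\epsilon_g$ plus terms whose coefficients have positive degree. If $\sum_gr_gm_g=0$ with $r_g\in Lv$, then comparing the components of lowest degree shows that all $r_g$ vanish. So there is a homomorphism from $M_0:=\sum_gLm_g$ to $W$ with
\[
m_g\mapsto-\sum_\sigma\zeta(g,\sigma)b_\sigma\alpha.
\]

Any homomorphism $\varphi:M'\to W$ with $M'\subseteq M$ extends to $M'+L\epsilon_g$. Indeed, extend the map $r\mapsto\varphi(r\epsilon_g)$ from the left ideal $\{r:r\epsilon_g\in M'\}$ to $\psi:L\to W$, and send $m+r\epsilon_g$ to $\varphi(m)+\psi(r)$. By DC our homomorphism extends from $M_0$ to $M$. The images $h_g$ of the $\epsilon_g$ solve \eqref{eq:system}.
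\end{proof}

\begin{lemma}\label{lem:unique}
Let $\theta$ be aperiodic and $\zeta=0$. Then the solutions of \eqref{eq:system} are exactly the constant families with value in $K[c]\alpha$.
\end{lemma}

\begin{proof}
These families are clearly solutions. Conversely, let $h$ be a solution. Let $A$ be the $K$-span of the $f_g$, and $H$ the $K$-span of the differences $h_g-h_{g'}$. Note that $p(c)H\subseteq A$.

If $A=0$, then \eqref{eq:ghost} gives $h_{g\sigma}=h_g$. So $h$ is constant, and Corollary~\ref{cor:kernel} applies. We assume $A\neq0$ and derive a contradiction.

We first show that the $f_g$ are linearly independent. For each $k\in\Gamma$, a suitable product of the $a_\sigma^*$ sends $f_g$ to $f_{gk}$ for all $g$. In particular no $f_g$ is zero. Suppose $\sum_gx_gf_g=0$ is a nontrivial relation over $K$ with the fewest terms. It involves two distinct indices $g',g''$. Choose $k$ with $\theta(g'k)\neq\theta(g''k)$. Translating by $k$ and then applying $\chi^*$ gives
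\[
\sum_gx_g\theta(gk)f_{gk}=0,
\]
which is a shorter nontrivial relation. This proves independence. It follows that $p(c)$ is injective on $H$.

Next, $T:=A+H$ satisfies the hypothesis of Lemma~\ref{lem:key}. For elements of $A$ this is \eqref{eq:system}. For $w\in H$ it follows from
\[
w=cq(c)w-p(c)w,\qquad p(c)w\in A.
\]
Since $c^*A=0$, the same identity gives $c^*w=q(c)w$. Hence $K[c]H$ is stable under $c^*$, and contains $\sum_{k\geq1}(c^*)^kT$.

By Lemma~\ref{lem:key}, some nonzero element $\sum_{j=0}^mc^jw_j$, with $w_j\in H$ and $w_m\neq0$, is killed by $p(c)$. Thus
\[
\sum_{j=0}^mc^j\,p(c)w_j=0,\qquad p(c)w_j\in A.
\]
Multiplying by $(c^*)^m$ and using $c^*A=0$, we get $p(c)w_m=0$. This contradicts the injectivity of $p(c)$ on $H$.
\end{proof}

\subsection{The second step, in which property (T) prevents a normalization of the solutions}

The group $\Gamma$ has Kazhdan's property (T). We use it in the following form: a sequence of positive definite functions $\varphi_n$ on $\Gamma$ with $\varphi_n(1)=1$ that converges to $1$ pointwise converges to $1$ uniformly \cite[Chapter 1]{BHV}. This is a $\Pi^1_1$ statement, so it does not depend on the axiom of choice.

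\begin{proposition}\label{prop:T}
Assume \textup{(S2)}, and let $\Theta\subseteq\{0,1\}^\Gamma$ be invariant and conull. There is no family of finitely supported functions $\kappa_\theta(g,g')\in\F^{\Gamma\times\Sigma}$, for $\theta\in\Theta$ and $g,g'\in\Gamma$, such that
\begin{enumerate}
\item $\kappa_\theta(g,g')=\kappa_\theta(g,1)-\kappa_\theta(g',1)$;
\item $\kappa_{k\theta}(kg,kg')=k\,\kappa_\theta(g,g')$ for all $k\in\Gamma$;
\item $\langle\kappa_\theta(g,g'),\partial\eta\rangle=\eta(g)-\eta(g')$ for all $\eta\in\F^\Gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there is such a family, and let $\ell_\theta(g,g')$ be the size of the support of $\kappa_\theta(g,g')$.

Form the graph on $\Gamma$ with an edge joining $k$ to $k\sigma$ for each $(k,\sigma)$ in the support of $\kappa_\theta(g,1)$. Let $\eta$ be the indicator function of the component of $g$. Then $\partial\eta$ vanishes on that support, so $\eta(1)=\eta(g)=1$ by (3). Hence
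\[
\ell_\theta(g,1)\geq|g|.
\]

Fix $n\geq1$ and put $\varepsilon:=\exp(-1/n)$. By (1), the kernel $(g,g')\mapsto\varepsilon^{\ell_\theta(g,g')}$ is a product over $i\in\Gamma\times\Sigma$. The $i$-th factor equals $1$ if $\kappa_\theta(g,1)$ and $\kappa_\theta(g',1)$ agree at $i$, and $\varepsilon$ otherwise. Each factor is a convex combination of the constant kernel $1$ and the indicator of an equivalence relation, and so is positive definite. On a finite subset of $\Gamma$, all but finitely many factors are identically $1$. By Schur's product theorem the kernel is positive definite.

By (S2) we may define
\[
\varphi_n(g):=\int_\Theta\exp\big(-\ell_\theta(g,1)/n\big)\,d\theta .
\]
By (2) and the invariance of the measure,
\[
\varphi_n(g'^{-1}g)=\int_\Theta\exp\big(-\ell_\theta(g,g')/n\big)\,d\theta .
\]
So $\varphi_n$ is positive definite, and $\varphi_n(1)=1$. By dominated convergence, $\varphi_n\to1$ pointwise. But $\varphi_n(g)\leq\exp(-|g|/n)$ and $\Gamma$ is infinite, so the convergence is not uniform. This contradicts property (T).
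\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Assume $\mathrm{ZF}+\mathrm{DC}+\mathrm{(S)}$. Let $K$ be a countable field, $E$ a countable graph, $c$ any cycle in $E$, and $p$ a basic irreducible polynomial. Then $V^E_{p,c}$ has a Baer envelope if and only if $c$ is exclusive.
\end{theorem}

\begin{proof}
If $c$ is exclusive, apply Lemma~\ref{lem:exclusive}(3) and Remark~\ref{rem:ZF}. Suppose that $c$ is not exclusive and that $W$ is a Baer envelope. We construct a family forbidden by Proposition~\ref{prop:T}.

For aperiodic $\theta$, let $Q_\theta$ be the $\F$-space of those $h\in(vW)^\Gamma$ that solve \eqref{eq:system} for some $\zeta$, and put $\pi(h):=\zeta$. By Lemmas~\ref{lem:exist} and \ref{lem:unique} we have an exact sequence
\[
0\longrightarrow K[c]\alpha\longrightarrow Q_\theta\overset{\pi}{\longrightarrow}\F^{\Gamma\times\Sigma}\longrightarrow0,
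\]
in which $K[c]\alpha$ is identified with the constant families. Two properties are immediate from \eqref{eq:system}. First, $kQ_\theta=Q_{k\theta}$ and $\pi(kh)=k\pi(h)$ for $k\in\Gamma$. Second, for $\eta\in\F^\Gamma$ the family $\eta\alpha:=(\eta(g)\alpha)_g$ lies in $Q_\theta$, and $\pi(\eta\alpha)=\partial\eta$.

Since $K[c]\alpha$ is countable, we may fix an $\F$-linear map $\rho:K[c]\alpha\to\F$ with $\rho(\alpha)=1$. Call an $\F$-linear map $\lambda:Q_\theta\to\F$ \emph{normalized} if it extends $\rho$ and $\lambda(\eta\alpha)=\eta(1)$ for all $\eta\in\F^\Gamma$.

We claim that normalized maps exist. By Lemma~\ref{lem:baire}(2), $\rho$ extends to a linear map $\lambda_0$ on $Q_\theta$. The functional $\eta\mapsto\lambda_0(\eta\alpha)-\eta(1)$ vanishes on constant functions. By Lemma~\ref{lem:baire}(1) it depends on finitely many coordinates. So it is a finite linear combination of the functionals $\eta\mapsto\eta(g)-\eta(1)$. Each of these is a sum of values of $\partial\eta$ along a path from $1$ to $g$. Hence
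\[
\lambda_0(\eta\alpha)-\eta(1)=\langle\kappa,\partial\eta\rangle\qquad(\eta\in\F^\Gamma)
\]
for a finitely supported $\kappa$. The map $h\mapsto\lambda_0(h)-\langle\kappa,\pi(h)\rangle$ is normalized.

By (S3) we can choose a normalized map $\lambda_\theta$ for each $\theta$ in a conull set $\Theta$ of aperiodic points. Intersecting the translates of $\Theta$, we may assume that it is invariant. For $\theta\in\Theta$ and $g\in\Gamma$ define
\[
\lambda_{\theta,g}:Q_\theta\to\F,\qquad\lambda_{\theta,g}(h):=\lambda_{g^{-1}\theta}(g^{-1}h).
\]
This map extends $\rho$, and it satisfies
\begin{equation}\label{eq:lambda}
\lambda_{\theta,g}(\eta\alpha)=\eta(g),\qquad\lambda_{k\theta,kg}(kh)=\lambda_{\theta,g}(h).
\end{equation}
The difference $\lambda_{\theta,g}-\lambda_{\theta,g'}$ vanishes on $\Ker\pi$. By Lemma~\ref{lem:baire}(1), there is a unique finitely supported $\kappa_\theta(g,g')$ with
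\[
\lambda_{\theta,g}(h)-\lambda_{\theta,g'}(h)=\langle\kappa_\theta(g,g'),\pi(h)\rangle\qquad(h\in Q_\theta).
\]
Condition (1) of Proposition~\ref{prop:T} follows from uniqueness. Condition (2) follows from uniqueness and the second identity in \eqref{eq:lambda}. Condition (3) follows from the first identity, on taking $h=\eta\alpha$. This is the desired contradiction.
\end{proof}

We record what this says about the example singled out in \cite{AMTII}. Here $\mathbf L(\mathbb R)$ is the smallest inner model of ZF containing the reals. It contains everything that can be built from reals by definable transfinite recursion.

\begin{corollary}
Suppose that ZFC with an inaccessible cardinal is consistent. Let $c$ be a loop of $R_2$, and let $V$ be the simple module $V^{R_2}_{t-1,c}$ over $\mathbb Q$ or over a finite field. Then $\mathrm{ZF}+\mathrm{DC}$ does not prove that $V$ has a Baer envelope. Moreover, it is consistent with ZFC that no injective envelope of $V$ belongs to $\mathbf L(\mathbb R)$.
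\end{corollary}

\begin{proof}
The first statement is immediate from Theorem~\ref{thm:main}. For the second, Solovay's model is $\mathbf L(\mathbb R)$ of a model of ZFC. Let $W\in\mathbf L(\mathbb R)$ be an injective envelope in that model. As $L$ is unital, essentiality and Baer's criterion only assert the existence of elements of $L$ and $W$. So $W$ would be a Baer envelope in $\mathbf L(\mathbb R)$, contrary to Theorem~\ref{thm:main}.
\end{proof}

\section{Formal series and arbitrary simple modules}\label{sec:all}

We now show that Theorem~\ref{thm:chen}(3) lists all the simple modules whose envelopes can be described by formal series. Only (S1) is needed. Its consistency with $\mathrm{ZF}+\mathrm{DC}$ requires no inaccessible cardinal \cite{Sh}.

\emph{In the next two lemmas $V$ is a simple $L$-module that is not isomorphic to any $V_\omega(N)$ with $\omega$ exclusive, and $R$ is the image of $L$ in $\End_K(V)$.}

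\begin{lemma}\label{lem:idem}
For each $0\neq a\in R$ there are $b,z\in R$ such that $baz$ is a sum of two nonzero orthogonal idempotents.
\end{lemma}

\begin{proof}
Let $Y$ be the set of $y\in\partial E$ such that $1_UV\neq0$ for all $U\ni y$. It is a union of orbits. By compactness, an element of $L$ that vanishes at all arrows with source in $Y$ annihilates $V$.

We claim that $Y$ has no isolated point. Suppose $U\cap Y=\{\omega\}$. Then $\omega$ is exclusive. Also $1_{U\setminus U'}V=0$ whenever $\omega\in U'\subseteq U$, so Lemma~\ref{lem:stalk} gives $\St(V)\cong1_UV\neq0$. Take a simple quotient $N$ of a nonzero cyclic submodule of the countable module $\St(V)$. The quotient map extends to a nonzero map $\St(V)\to\widehat N$. By \eqref{eq:adj}, $V$ embeds in $X_\omega(\widehat N)$, in which $V_\omega(N)$ is essential. So $V\cong V_\omega(N)$, contrary to hypothesis.

Now let $a\in L$ with $aV\neq0$. Then $a(\gamma)\neq0$ for some $\gamma$ with $y:=\so(\gamma)\in Y$. Multiplying on the left by $a(\gamma)^{-1}1_B$, where $\gamma^{-1}\in B$, we may assume that $a(y)=1$. So $a$ is identically $1$ on some $U_0\ni y$.

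Off the unit space, $a$ is supported in finitely many sets $Z(\mu_i,\nu_i)$ with $\mu_i\neq\nu_i$. Each of them fixes at most one point, since $\mu_iz=\nu_iz$ has at most one solution. The set $U_0\cap Y$ is infinite, so it contains a point fixed by none of them. A small enough neighbourhood $U\subseteq U_0$ of that point satisfies $1_U\mu_i\nu_i^*1_U=0$ for all $i$. Hence $1_Ua1_U=1_U$. Finally, $U$ is the disjoint union of two compact open sets that both meet $Y$.
\end{proof}

\begin{lemma}\label{lem:good}
Fix $0\neq\alpha\in V$ and $a\in R$. Call $z\in R$ \emph{good} if $uaz=0$ for some $u\in R$ with $u\alpha\neq0$. Then $V$ is the sum of the spaces $zV$ with $z$ good.
\end{lemma}

\begin{proof}
If $a=0$, every $z$ is good. Otherwise Lemma~\ref{lem:idem} gives $baz_0=e=e_1+e_2$, with $e_1,e_2$ nonzero orthogonal idempotents. We may assume $b=eb$ and $z_0=z_0e$.

Put $w:=b\alpha\in eV$. We can arrange that either $w=0$, or both $e_1w$ and $e_2w$ are nonzero. Indeed, suppose for instance that $w=e_1w\neq0$. By simplicity there is $x\in e_2Re_1$ with $xw\neq0$, and we replace $e_1,e_2$ by $e_1+x$, $e_2-x$.

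For $y\in Re$, the element $z:=y+z_0(e-bay)$ lies in $Re$ and satisfies $baz=e$. Moreover $yV\subseteq zV+z_0V$. Since $V=ReV$, the module $V$ is the sum of the spaces $zV$ with $z\in Re$ and $baz=e$. It remains to show that for such $z$, both $ze_1$ and $ze_2$ are good.

Choose $u_0\in R$ with $u_0a=a$ and $u_0\alpha=\alpha$, and put $u:=u_0-aze_ib$. Then $uaze_i=0$. If $u\alpha=0$, then $\alpha=aze_iw$, and applying $b$ gives $w=e_iw$. By our arrangement this forces $w=0$, and hence $\alpha=0$. So $u\alpha\neq0$.
\end{proof}

\begin{theorem}\label{thm:all}
Assume $\mathrm{ZF}+\mathrm{DC}+\mathrm{(S1)}$, and let $K$ and $E$ be countable. For any simple $L_K(E)$-module $V$ the following are equivalent.
\begin{enumerate}
\item $V\cong V_\omega(N)$ for an exclusive boundary path $\omega$.
\item $V$ has a Baer envelope whose additive group embeds in $K^\Omega$ for some set $\Omega$.
\item $V$ has a Baer envelope $W$ with an additive map $\lambda:W\to K$ that does not vanish on $V$.
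\end{enumerate}
\end{theorem}

\begin{proof}
By Remark~\ref{rem:ZF}, and since $\widehat N$ has a countable basis, (1) implies (2). Taking a suitable coordinate shows that (2) implies (3).

Suppose that (3) holds and (1) fails. Fix $0\neq\alpha\in V$, and enumerate $L=\{r_1,r_2,\dots\}$. Choose an idempotent $z_0\in L$ with $\lambda(z_0V)\neq0$. We construct $z_k\in z_{k-1}L$ and $u_k\in L$, for $k\geq1$, such that
\[
\lambda(z_kV)\neq0,\qquad u_kr_kz_kV=0,\qquad u_k\alpha\neq0.
\]
Given $z_{k-1}$, apply Lemma~\ref{lem:good} to the image of $r_kz_{k-1}$ in $R$. Some $z\in L$ with good image satisfies $\lambda(z_{k-1}zV)\neq0$, and we put $z_k:=z_{k-1}z$.

Pick $w_k\in z_kV$ with $\lambda(w_k)\neq0$, and let $J:=\sum_kLu_kr_kz_0\subseteq Lz_0$. Each element of $J$ kills $w_k$ for all large $k$. On the other hand, $J$ kills no nonzero $w\in z_0W$. Indeed, essentiality gives $r_kw=\alpha$ for some $k$, and then $u_kr_kz_0w=u_k\alpha\neq0$.

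For $x=(x_k)_{k\geq1}\in\F^{\mathbb N}$, the formula $j\mapsto\sum_kx_k\,jw_k$ therefore defines a homomorphism $J\to V$. Extend it to $L\to W$, and let $w(x)$ be the image of $z_0$. Then $w(x)$ is the unique element of $z_0W$ with
\[
j\,w(x)=\sum_kx_k\,jw_k\qquad(j\in J).
\]
By uniqueness, $x\mapsto w(x)$ is additive and sends the $k$-th unit vector to $w_k$. So $x\mapsto\lambda(w(x))$ is an additive map $\F^{\mathbb N}\to K$ that is nonzero on every unit vector. This contradicts Lemma~\ref{lem:baire}(1).
\end{proof}

\section{Appendix}

We first explain how (S) follows from Solovay's theorem. Starting from an inaccessible cardinal, Solovay \cite[Theorem 1]{So} constructs a model of $\mathrm{ZF}+\mathrm{DC}$ with the following properties.
\begin{itemize}
\item Every set of reals is Lebesgue measurable and has the Baire property.
\item For each family $(A_x)_{x\in\mathbb R}$ of nonempty sets of reals there are Borel functions $h_1,h_2$ such that $h_1(x)\in A_x$ off a null set, and $h_2(x)\in A_x$ off a meager set.
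\end{itemize}
It is an inner model of a model of ZFC with the same reals. We take its $\mathbf L(\mathbb R)$. This again satisfies DC, and it inherits the two properties because they are witnessed by Borel codes.

In $\mathbf L(\mathbb R)$ every nonempty set is the image of $\beta\times\mathbb R$ for some ordinal $\beta$. Let $(A_x)_{x\in\mathbb R}$ be a family of arbitrary nonempty sets, and let $j:\beta\times\mathbb R\to\bigcup_xA_x$ be onto. Let $\beta_x$ be the least ordinal for which
\[
A'_x:=\{y\in\mathbb R:j(\beta_x,y)\in A_x\}
\]
is nonempty. With $h_1,h_2$ as above for the family $(A'_x)$, the maps $x\mapsto j(\beta_x,h_i(x))$ choose from the $A_x$ off a null set and off a meager set, respectively. These properties pass from $\mathbb R$ to the spaces in (S1)--(S3) by the usual isomorphisms modulo null or meager sets \cite{Ke}.

\begin{proof}[Proof of Lemma~\ref{lem:baire}]
Give $Y:=\F^\Omega$ the product of the discrete topologies, so that it is a perfect Polish group. For finite $F\subseteq\Omega$, let $Y_F$ be the open subgroup of elements vanishing on $F$. The cosets of these subgroups form a basis.

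(1) Some fibre of the map is nonmeager. By (S1) it is comeager in a coset $y_0+Y_F$. For each $u\in Y_F$ there is then a $y$ such that $y$ and $y+u$ both lie in this fibre. So the map vanishes on $Y_F$.

(2) By (S3) there is a set-theoretic section $j$ of $\pi$, defined on a comeager subset of $Y$. The function
\[
(y,z)\mapsto j(y+z)-j(y)-j(z)
\]
is defined on a comeager subset of $Y^2$ and takes values in the countable set $\Ker\pi$. By (S1) it is constant on a comeager subset of some box $(y_0+Y_F)\times(z_0+Y_F)$.

Fix $u\in Y_F$. Comparing the values at $(y+u,z)$ and $(y,z+u)$ gives
\[
j(y+u)-j(y)=j(z+u)-j(z)
\]
for comeager many $(y,z)$ in the box. By the Kuratowski--Ulam theorem, $j(y+u)-j(y)$ takes a single value $\tau(u)$ for comeager many $y\in y_0+Y_F$. Clearly $\pi\tau(u)=u$. Given $u,u'\in Y_F$, comeager many $y\in y_0+Y_F$ satisfy
\[
\tau(u+u')=\big(j(y+u+u')-j(y+u)\big)+\big(j(y+u)-j(y)\big)=\tau(u')+\tau(u).
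\]
So $\tau$ is additive, and hence $\F$-linear because $\F$ is a prime field. Finally $Y=Y_F\oplus\F^F$, and we extend $\tau$ by lifting a basis of the finite-dimensional space $\F^F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAM} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AMT19} G. Abrams, F. Mantese, A. Tonolo, \emph{Pr\"ufer modules over Leavitt path algebras}, J. Algebra Appl. 18 (2019); arXiv:1707.03732.

\bibitem{AMT21} G. Abrams, F. Mantese, A. Tonolo, \emph{Injective modules over the Jacobson algebra $K\langle X,Y\mid XY=1\rangle$}, Canad. Math. Bull. 64 (2021); arXiv:2002.04593.

\bibitem{AMTI} G. Abrams, F. Mantese, A. Tonolo, \emph{The injective envelope of simple modules over Leavitt path algebras I: simple left ideals}, arXiv:2609.00947.

\bibitem{AMTII} G. Abrams, F. Mantese, A. Tonolo, \emph{The injective envelope of simple modules over Leavitt path algebras II: simples arising from exclusive cycles}, arXiv:2609.00952.

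\bibitem{AS} S. Adams, R. Spatzier, \emph{Kazhdan groups, cocycles and trees}, Amer. J. Math. 112 (1990), 271--287.

\bibitem{AR} P. Ara, K. M. Rangaswamy, \emph{Finitely presented simple modules over Leavitt path algebras}, J. Algebra 417 (2014), 333--352.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{Bl} A. Blass, \emph{Injectivity, projectivity, and the axiom of choice}, Trans. Amer. Math. Soc. 255 (1979), 31--59.

\bibitem{Ch} X.-W. Chen, \emph{Irreducible representations of Leavitt path algebras}, Forum Math. 27 (2015), 549--574.

\bibitem{CS} L. O. Clark, A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra 219 (2015), 2062--2075.

\bibitem{Jo} P. Jolissaint, \emph{The Haagerup property for measure-preserving standard equivalence relations}, Ergodic Theory Dynam. Systems 25 (2005), 161--174.

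\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{MT} F. Mantese, A. Tonolo, \emph{Homological properties of simple modules over Leavitt path algebras}, arXiv:2604.11241.

\bibitem{NN} Q. L. Nguyen, B. V. Nguyen, \emph{On induced graded simple modules over graded Steinberg algebras with applications to Leavitt path algebras}, arXiv:2006.09931.

\bibitem{Ri} S. W. Rigby, \emph{The groupoid approach to Leavitt path algebras}, in: Leavitt path algebras and classical $K$-theory, Springer, 2020.

\bibitem{Sh} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{So} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. (2) 92 (1970), 1--56.

\bibitem{St10} B. Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010), 689--727.

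\bibitem{St14} B. Steinberg, \emph{Modules over \'etale groupoid algebras as sheaves}, J. Aust. Math. Soc. 97 (2014), 418--429.

\end{thebibliography}

\end{document}
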